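# On large Lindelöf spaces with points $G_\delta$

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification:* 54A25, 54A35, 54D20.

## §0. Introduction

Arhangel'skii [Ar] bounded the size of first countable Lindelöf Hausdorff spaces by $2^{\aleph_0}$, and asked whether the bound survives when points are only assumed to be $G_\delta$. Shelah [Sh, Theorem 3.1] showed that consistently it does not. Over any model of CH, an $\aleph_1$-complete $\aleph_2$-c.c. forcing of size $\aleph_2$ adds a zero-dimensional Lindelöf space with $\aleph_2$ points, each of them $G_\delta$. In particular such a space is consistent with GCH. In §1 we give a short proof of this theorem, including all the stated properties of the forcing.

Shelah's method was developed in [HJ] and [ShSt]. Gorelic [Go] simplified it using Baire category and made the space arbitrarily large. In the forcings of [Sh] and [Go], a condition records countably many covers, and the main work is to keep these covering when points are added and conditions are amalgamated.

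A second approach starts with Dow's example from $\diamondsuit^*$ [Do]. Usuba [Us1] (see also [Us2]) made it into a general construction in two stages. One first obtains an auxiliary Lindelöf space, for instance from a Kurepa tree under CH, from a tree after adding a real, or from the $P$-space of Juhász and Weiss [JW]. One then replaces its points of uncountable pseudo-character by sets of reals and verifies the properties of the new topology.

Here a condition is just a countable square matrix of reals, and the space is a union of axis-parallel lines in a power of the Cantor set. No covers are recorded, and there is no category argument, tree or auxiliary space. One clause in the definition of the order gives both the Lindelöf property and countable pseudo-character. One formula gives both the density statements and the amalgamation. Gorelic's theorem comes out of the same proof.

Several ideas are borrowed. The outline, a closing-off argument for Lindelöfness and a $\Delta$-system argument for the chain condition, is Shelah's. Using a whole set of reals in place of a point comes from Dow and Usuba, and goes back to Fedorchuk's resolutions [Fe]. Making new objects imitate old ones on the old coordinates is familiar from the usual forcing for a Kurepa tree. What is new, as far as I know, is the forcing below, which combines these ideas in a single step.

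We use only textbook facts about forcing (see [Ku]): the preservation properties of $\aleph_1$-complete and $\aleph_2$-c.c. forcings, the counting of nice names, and the $\Delta$-system lemma for $\aleph_2$ countable sets under CH. As in [Sh], $p\le q$ means that $q$ is the stronger condition. "Countable" includes finite.

## §1. A forcing for Arhangel'skii's problem

**1.1 Theorem.** *Assume CH and let $\kappa\ge\aleph_2$ be a cardinal. There is an $\aleph_1$-complete $\aleph_2$-c.c. forcing $P$ of cardinality $\kappa^{\aleph_0}$ which forces CH together with the following statement:*

> *There is a Lindelöf Hausdorff space of cardinality $\kappa$ which has a clopen basis (so is regular) and in which every point is $G_\delta$.*

*If $\kappa=\aleph_2$, then $|P|=\aleph_2$, and if in addition GCH holds, then $P$ preserves it.*

**PROOF.** Let $C=2^\omega$ be the Cantor set. A *condition* is a function
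$$p:A(p)\times A(p)\to C,$$
where $A(p)$ is a nonempty countable subset of $\kappa$. For $x\in A(p)$ write $p_x=p(x,\cdot)$ for the $x$-th row of $p$.

Call $g:A(p)\to C$ a *$p$-variant* if for some $x\in A(p)$,
$$g \text{ agrees with } p_x \text{ on } A(p)\setminus\{x\},\qquad\text{and}\qquad g(x)\notin \operatorname{Rang}(p).$$
Let $P$ be the set of conditions, ordered by
$$p\le q\iff p\subseteq q\ \text{ and }\ q_y{\restriction}A(p)\text{ is a $p$-variant for every }y\in A(q)\setminus A(p).$$

[*Explanation.* On the old coordinates, a new row is an old row whose diagonal entry has been replaced by an unused real. Each row will determine a line, obtained by letting its diagonal entry run through $C$. Seen on the old coordinates, a new line therefore collapses to a point of an old line, and this gives Lindelöfness. That point has an unused real as a coordinate, and this makes points $G_\delta$.]

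**Fact A.** *The relation $\le$ is a partial order, and the union of an increasing $\omega$-sequence of conditions is an upper bound for it.*

**PROOF OF A.** Of the order axioms only transitivity needs checking. Let $p\le q\le r$ and $y\in A(r)\setminus A(p)$. If $y\in A(q)$, then $r_y{\restriction}A(p)=q_y{\restriction}A(p)$ is a $p$-variant. Otherwise $r_y{\restriction}A(q)$ is obtained from some row $q_x$ by putting at $x$ a value outside $\operatorname{Rang}(q)\supseteq\operatorname{Rang}(p)$. If $x\in A(p)$, then $x$ witnesses that $r_y{\restriction}A(p)$ is a $p$-variant. If $x\notin A(p)$, then $r_y{\restriction}A(p)=q_x{\restriction}A(p)$, which is a $p$-variant because $p\le q$.

If $p^0\le p^1\le\cdots$, then $q=\bigcup_n p^n$ is a condition. Any $y\in A(q)\setminus A(p^n)$ belongs to some $A(p^m)$ with $m>n$, so $q_y{\restriction}A(p^n)=p^m_y{\restriction}A(p^n)$ is a $p^n$-variant. $\square_A$

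**Fact B.** *Let $p\in P$ and $t\in C\setminus\operatorname{Rang}(p)$. Let $B$ be countable with $A(p)\subseteq B\subseteq\kappa$, and let $\sigma:B\to A(p)$ be the identity on $A(p)$. Define $s:B\times B\to C$ by*
$$
s(y,a)=\begin{cases} t&\text{if } y\ne a\text{ and }\sigma(y)=\sigma(a),\\ p(\sigma(y),\sigma(a))&\text{otherwise.}\end{cases}
$$
*Then $p\le s$. Consequently, for all $y<\kappa$ and $t\in C$, the sets $\{q:y\in A(q)\}$ and $\{q:t\in\operatorname{Rang}(q)\}$ are dense.*

**PROOF OF B.** We have $p\subseteq s$ because $\sigma$ is the identity on $A(p)$. If $y\in B\setminus A(p)$ and $x=\sigma(y)$, then $s_y$ agrees with $p_x$ on $A(p)\setminus\{x\}$, and $s_y(x)=t$. So $p\le s$. Taking $B=A(p)\cup\{y\}$ puts any prescribed $y\notin A(p)$ into $A(s)$ and any prescribed $t\notin\operatorname{Rang}(p)$ into $\operatorname{Rang}(s)$. $\square_B$

Let $G\subseteq P$ be generic and work in $V[G]$. By Fact A no reals are added, so $C$ is unchanged. By Fact B, $F=\bigcup G$ is a function from $\kappa\times\kappa$ to $C$. Define the *lines* $L_x$, for $x<\kappa$, and the space $X$ by
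$$
L_x=\{g\in C^\kappa: g(a)=F(x,a)\text{ for all }a\ne x\},\qquad X=\bigcup_{x<\kappa}L_x .
$$
As a subspace of the product $C^\kappa$, the space $X$ is Hausdorff and has a clopen basis. The map $g\mapsto g(x)$ is a homeomorphism of $L_x$ onto $C$. The order on $P$ gives:

> $(\otimes)$ If $p\in G$, $y\notin A(p)$ and $g\in L_y$, then $g{\restriction}A(p)$ is a $p$-variant.

Indeed, take $q\in G$ with $p\le q$ and $y\in A(q)$. Then $g{\restriction}A(p)=q_y{\restriction}A(p)$.

**Fact C.** *Every point of $X$ is $G_\delta$ and lies on $L_y$ for only countably many $y$.*

**PROOF OF C.** Let $g\in L_x$. By Fact B choose $p\in G$ with $x\in A(p)$ and $g(x)\in\operatorname{Rang}(p)$. All values of $g{\restriction}A(p)$ then lie in $\operatorname{Rang}(p)$, so it is not a $p$-variant. Since $A(p)$ is countable,
$$Z=\{h\in X: h{\restriction}A(p)=g{\restriction}A(p)\}$$
is a $G_\delta$ subset of $X$ containing $g$. By $(\otimes)$, it misses $L_y$ for every $y\notin A(p)$. For $y\in A(p)$ it contains at most one point of $L_y$, since a point of $L_y$ is determined by its $y$-th coordinate. So $Z$ is countable, and removing its other points shows that $\{g\}$ is $G_\delta$. $\square_C$

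**Fact D.** *$X$ is Lindelöf.*

**PROOF OF D.** Let $\mathcal U$ be a cover of $X$ by basic open subsets of $C^\kappa$. For each $x<\kappa$ choose a finite $\mathcal U_x\subseteq\mathcal U$ covering the compact set $L_x$. Choose also a finite $S(x)\subseteq\kappa$ such that the members of $\mathcal U_x$ depend only on the coordinates in $S(x)$.

There is $p\in G$ such that $S(x)\subseteq A(p)$ for all $x\in A(p)$. To see this, let $\dot S$ be a name for $S$, and let $p^0$ be any condition forcing that $\dot S$ maps $\kappa$ to finite subsets of $\kappa$. By Facts A and B we can choose $p^{n+1}\ge p^n$ so that it decides $\dot S(x)$ for all $x\in A(p^n)$, and so that $A(p^{n+1})$ includes the decided sets. The condition $\bigcup_n p^n$ forces that it has the required property, so genericity gives such a $p$ in $G$.

Now let $g\in X$. There are $x\in A(p)$ and $h\in L_x$ with $h{\restriction}A(p)=g{\restriction}A(p)$. This is trivial if $g$ lies on a line indexed in $A(p)$, and follows from $(\otimes)$ otherwise. Some $U\in\mathcal U_x$ contains $h$. As $U$ depends only on coordinates in $A(p)$, it contains $g$ too. Hence $\bigcup_{x\in A(p)}\mathcal U_x$ is a countable subcover. $\square_D$

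**Fact E.** *In $V$, the forcing $P$ satisfies the $\aleph_2$-c.c.*

**PROOF OF E.** Let $\aleph_2$ conditions be given. By CH and the $\Delta$-system lemma we may assume that any two of their index sets intersect in the same set $R$. Up to renaming the indices outside $R$, there are only $2^{\aleph_0}=\aleph_1$ such matrices. So for two of the conditions, $p$ and $q$, there is a bijection $\pi:A(p)\to A(q)$ which fixes $R$ pointwise and satisfies
$$q(\pi(x),\pi(a))=p(x,a)\qquad\text{for all }x,a\in A(p).$$
Let $B=A(p)\cup A(q)$ and $\sigma=\mathrm{id}_{A(p)}\cup\pi^{-1}$, and pick $t\in C$ outside $\operatorname{Rang}(p)=\operatorname{Rang}(q)$. The map $\pi\circ\sigma:B\to A(q)$ is the identity on $A(q)$. The formula of Fact B gives the same $s$ for $(p,\sigma)$ as for $(q,\pi\circ\sigma)$. Thus $p\le s$ and $q\le s$. $\square_E$

It remains to count. By Facts A and E, all cardinals and CH are preserved. The space $X$ is a union of $\kappa$ lines of size $\aleph_1$, and by Fact C each point lies on only countably many of them. So $|X|=\kappa$.

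Clearly $|P|=\kappa^{\aleph_0}$. Suppose $\kappa=\aleph_2$. Then $|P|=\aleph_2$ by CH. For every cardinal $\lambda\ge\aleph_1$ there are, in $V$, at most $(\aleph_2^{\aleph_1})^\lambda=2^\lambda$ nice names for subsets of $\lambda$. So $2^\lambda$ is unchanged, and GCH is preserved if it holds in $V$. $\square_{1.1}$

**1.2 Remarks.**

(1) The case $\kappa=\aleph_2$ is Shelah's theorem, and arbitrary $\kappa$ gives Gorelic's.

(2) The results of [Do] and [Us1] carry additional information, since they derive examples from combinatorial principles. We do not reprove those implications, and we do not address whether an example larger than the continuum exists in ZFC.
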